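\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{\large\textbf{The two critical hyperbolas of the fractional\\ H\'enon-Lane-Emden system below order one half}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $0<s<1/2$ the weighted critical hyperbola does not decide whether the fractional H\'enon-Lane-Emden system has a positive entire solution. We prove that, for $N\ge3$ and all admissible weights, a point of this hyperbola carries a radial solution if and only if $1/(p+1)+1/(q+1)>1-2s$. In the strictly supercritical region we construct solutions on and beyond this second hyperbola. We also find exactly which weights admit a radial solution for some exponents, and show that radial solutions can disappear as the exponents increase. The new nonexistence results concern radial solutions only.
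\par\smallskip\noindent
\textbf{Keywords:} Fractional H\'enon-Lane-Emden system, radial solutions, critical hyperbola, Pohozaev identity, concentration on spheres.
\par\smallskip\noindent
\textbf{AMS Subject Classification (2020):} 35R11, 35B53, 35B33, 45G15.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From the critical hyperbola to orders below one half}

Consider the system
\begin{equation}\label{system}
\begin{cases}
(-\Delta)^su=|x|^av^p,\\
(-\Delta)^sv=|x|^bu^q,
\end{cases}\qquad x\in\R^N,
\end{equation}
and its weighted critical hyperbola
\begin{equation}\label{hyp}
\frac{N+a}{p+1}+\frac{N+b}{q+1}=N-2s.
\end{equation}
For $s=1$, positive radial solutions exist exactly on and above \eqref{hyp}. This is due to Mitidieri \cite{Mit} and Serrin-Zou \cite{SZ} without weights, and to Bidaut-V\'eron-Giacomini \cite{BG} with weights. The Lane-Emden conjecture asked for nonexistence without symmetry. Souplet \cite{Sou} proved it in dimension four, and OpenAI \cite{OA} proved it in all dimensions, with weights. Mei-Wei \cite{MW} treated the unweighted fractional system, and Le \cite{Le} the weighted polyharmonic system.

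Li-Lu-Zhang \cite{LLZ} proved subcritical nonexistence for \eqref{system} when $0<s<1$. They showed that \eqref{hyp} is the exact threshold if $s\ge1/2$. For $s<1/2$ their existence theorem has the additional hypothesis
\begin{equation}\label{second}
\frac1{p+1}+\frac1{q+1}>1-2s.
\end{equation}
For the scalar critical equation, the same restriction appears in Barrios-Quaas \cite{BQ}. Equality in \eqref{second} defines the critical hyperbola of dimension one, which we call the \emph{second hyperbola}. It enters because a radial solution may concentrate on a sphere.

Little is known when \eqref{second} fails. Nonexistence is proved in \cite{LLZ} on the critical diagonal $a=b$, $p=q$, and for a planar family of critical points with $q=1$. In the other direction, Hasegawa-Ikoma-Kawakami \cite{HIK} obtained stable solutions of the scalar equation under a Joseph-Lundgren condition. Three questions remain. Is \eqref{second} necessary on the rest of the critical hyperbola? Does existence stop at the second hyperbola in the supercritical region? Are there strictly supercritical parameters with no solution? We address all three for radial solutions.

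\subsection{The radial problem and the main results}

We fix $N\ge2$ and $0<s<1/2$. The parameters $\xi=(a,b,p,q)$ are \emph{admissible} if
\[
a,b>-2s,\qquad p,q>0,\qquad pq>1,
\]
and this is assumed throughout. A \emph{solution} is a positive classical entire solution in the sense of \cite[Definition 1.1]{LLZ}. Thus $u,v$ are continuous on $\R^N$ and integrable against $(1+|x|)^{-N-2s}\,dx$. Away from the origin they are positive, locally $C^{1,1}$, and satisfy \eqref{system}. No decay or energy condition is imposed. Put
\[
P=\frac1{p+1},\qquad Q=\frac1{q+1},\qquad m=\min\{a,b\},\qquad a_*=\frac{2s(N-1)}{1-2s},
\]
\[
\gamma=(N+a)P+(N+b)Q-(N-2s),\qquad \eps=1-2s-P-Q.
\]
The two hyperbolas are $\gamma=0$ and $\eps=0$, and \eqref{second} is $\eps<0$. We also use
\begin{equation}\label{gstar}
\gamma_*=\gamma+(N+m)\eps=(a-m)P+(b-m)Q-(1-2s)(a_*-m).
\end{equation}
The hypothesis $N+m\ge2$ below always holds for $N\ge3$. For $N=2$ it means $a,b\ge0$.

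\begin{theorem}\label{critical}
Suppose $N+m\ge2$ and \eqref{hyp} holds. Then \eqref{system} has a radial solution if and only if \eqref{second} holds.
\end{theorem}

The next two theorems concern the supercritical region.

\begin{theorem}\label{nonexist}
Suppose $N+m\ge2$ at $\xi_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma_*\ge0$ at $\xi_0$, there is no radial solution for $\xi_0$.
\item If $\gamma_*=0$ and $\eps>0$ at $\xi_0$, there is no radial solution for any $\xi$ in a neighborhood of $\xi_0$.
\end{enumerate}
\end{theorem}

For $a\le b$ the condition in (i) reads $(b-a)/(q+1)\ge(1-2s)(a_*-a)$. It does not involve $p$.

\begin{theorem}\label{exist}
Suppose $\eps=0$ and $\gamma<0$ at $\xi_0$. Then \eqref{system} has a radial solution for every $\xi$ in a neighborhood of $\xi_0$.
\end{theorem}

So the second hyperbola bounds the radial existence set on the critical hyperbola, and nowhere else. Write $p_S(a)=(N+2s+2a)/(N-2s)$ and $p_1=(1+2s)/(1-2s)$.

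\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose $N+m\ge2$ and $\eps\le0$. A radial solution exists if and only if $\gamma\le0$ and $(\gamma,\eps)\ne(0,0)$.
\item Given $a,b>-2s$, a radial solution exists for some admissible $(p,q)$ if and only if $\min\{a,b\}<a_*$.
\item Let $p_2>p_1$. If $a=b<a_*$ is sufficiently close to $a_*$, a radial solution exists for every $p=q\in[p_S(a),p_1]$, and none exists for $p=q=p_2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The existence problem for $s<1/2$ is not completely solved here. We do not exclude nonradial solutions in Theorems \ref{critical} and \ref{nonexist}. These theorems also omit the case $N=2$ with a negative weight, which contains the family of \cite[Theorem 1.4(iii)]{LLZ}. Finally, we do not locate the boundary of the existence set inside the region $\eps>0$, $\gamma_*<0$.
\end{remark}

We use the interaction measure and the paired Pohozaev identity of \cite{OA,MW,LLZ}. For nonexistence, the dilation is replaced by the field $x/|x|^\kappa$. When $\kappa=N+m$ this field is divergence free for the smaller weight, and the identity resembles the radial monotonicity formulas of \cite{CS,FLS}. For existence, the same identity shows that a bubble on a sphere feels a nonzero force when $\gamma<0$. This gives a priori bounds although the one-dimensional limit problem has solutions.

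Section \ref{s2} contains the kernel estimates and the identity. Sections \ref{s3} and \ref{s4} prove Theorems \ref{nonexist} and \ref{exist}. Section \ref{s5} deduces the remaining statements.

\section{Notation and preliminary results}\label{s2}

\subsection{Notation and kernel estimates}

Let $I_{2s}$ be the Riesz potential, with kernel $c_{N,s}|x|^{2s-N}$. The scaling exponents $\alpha,\beta>0$ are defined by
\[
p\beta=\alpha+a+2s,\qquad q\alpha=\beta+b+2s.
\]
We write $A\asymp B$ if $cB\le A\le CB$ with positive constants $c,C$. The following facts are quoted.

\begin{proposition}[\cite{LLZ}]\label{known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The solutions are exactly the positive continuous pairs on $\R^N$ with $u=I_{2s}(|x|^av^p)$ and $v=I_{2s}(|x|^bu^q)$. They are smooth away from the origin.
\item There is no solution if $\gamma>0$.
\item There is a radial solution if $\gamma\le0$ and $\eps<0$.
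\end{enumerate}
\end{proposition}

These are Proposition 2.6, Theorem 1.2 and Theorem 4.11 of \cite{LLZ}. The solution in (iii) is constructed there as a limit of radial functions.

For $r,\rho>0$ and a unit vector $e_1$, put
\[
k(r,\rho)=c_{N,s}\int_{\mathbb S^{N-1}}|re_1-\rho\vartheta|^{2s-N}\,d\vartheta,
\]
\[
R=\max\{r,\rho\},\qquad L=\min\{r,\rho\},\qquad z=L^2/R^2.
\]
For a radial solution, set $f(r)=r^{N-1+b}u(r)^q$ and $g(\rho)=\rho^{N-1+a}v(\rho)^p$. Then
\begin{equation}\label{radial}
u(r)=\int_0^\infty k(r,\rho)g(\rho)\,d\rho,\qquad v(\rho)=\int_0^\infty k(r,\rho)f(r)\,dr .
\end{equation}

\begin{lemma}\label{kernel}
One has $k=c_0R^{2s-N}\Phi(z)$ with $c_0>0$, $\Phi(0)=1$ and $\Phi$ increasing. Moreover,
\begin{gather}
k\asymp R^{1-N}|r-\rho|^{2s-1},\qquad 1-1/\Phi(z)\le Cz,\label{k1}\\
|\partial_r^jk|\le C_j|r-\rho|^{-j}k\qquad(j\ge1),\label{k2}\\
\ell(z):=\frac{z\Phi'(z)}{\Phi(z)}=\frac{(1-2s)z}{1-z}+\ell_1(z),\qquad cz\le\ell_1(z)\le Cz(1-z)^{-2s}.\label{k3}
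\end{gather}
\end{lemma}

\begin{proof}
The series for the spherical mean of $|x|^{2s-N}$ and Euler's transformation give
\[
\Phi(z)={}_2F_1(\tfrac N2-s,1-s;\tfrac N2;z)=(1-z)^{2s-1}H(z),\quad H(z)={}_2F_1(s,\tfrac N2-1+s;\tfrac N2;z).
\]
Both series have positive coefficients. Since $1-2s>0$, the standard asymptotics at $z=1$ \cite[\S15.4]{NIST} give $1\le H\le H(1)<\infty$ and $c\le H'\le C(1-z)^{-2s}$. This proves \eqref{k1} and \eqref{k3}, with $\ell_1=zH'/H$. For \eqref{k2}, differentiate under the integral and use $|re_1-\rho\vartheta|\ge|r-\rho|$.
\end{proof}

\subsection{A Pohozaev identity for radial vector fields}

Let $J\subset(0,\infty)$ be an open interval. Suppose $u,v$ are positive and continuous on $J$, and
\begin{equation}\label{local}
u=\int_Jkg\,d\rho+h_1,\qquad v=\int_Jkf\,dr+h_2,\qquad g=w_1v^p,\qquad f=w_2u^q,
\end{equation}
where $w_i>0$ and $h_i$ are smooth on $J$. The usual local H\"older bootstrap for $I_{2s}$, as in the proof of \cite[Lemma 2.5]{LLZ}, shows that $u,v$ are smooth on $J$. Define
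\[
d\pi=k(r,\rho)f(r)g(\rho)\,dr\,d\rho\quad\text{on }J\times J .
\]
Its marginals have densities $f(u-h_1)$ and $g(v-h_2)$. For a function $\chi$, put $\phi(r)=r\chi(r)$ and
\begin{equation}\label{Theta}
\Theta_\chi=\bigl(\phi(r)\partial_r+\phi(\rho)\partial_\rho\bigr)\log k=-(N-2s)\chi(R)+2\ell(z)\bigl(\chi(L)-\chi(R)\bigr).
\end{equation}
By \eqref{k3}, $|\Theta_\chi|\le C(\|\chi\|_\infty+\|r\chi'\|_\infty)$.

\begin{lemma}\label{poho}
For $\chi\in C_c^\infty(J)$,
\begin{equation}\label{identity}
\iint\Theta_\chi\,d\pi+P\int(\phi w_1)'v^{p+1}+Q\int(\phi w_2)'u^{q+1}+\int\phi\,(fh_1'+gh_2')=0.
\end{equation}
Suppose in addition that $J=(0,\infty)$, $h_1=h_2=0$, $rw_i'/w_i$ is bounded, and $fu+gv$ is integrable near zero. Then \eqref{identity} holds for every compactly supported Lipschitz function $\chi$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\psi_\tau$ be the flow of $\phi\,\partial_r$, and set
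\[
\mathcal I(\tau)=\iint\bigl[k(\psi_\tau r,\psi_\tau\rho)-k(r,\rho)\bigr]f(r)g(\rho)\,dr\,d\rho .
\]
The bracket is $O(\tau k)$. It vanishes unless $r$ or $\rho$ lies in $\operatorname{supp}\phi$, and this set of pairs has finite $\pi$-measure. Hence $\mathcal I'(0)=\iint\Theta_\chi\,d\pi$.

Let $f_\tau,g_\tau$ be the push-forward densities. Then $f_\tau-f=-\tau(\phi f)'+o(\tau)$ uniformly, with support in $\operatorname{supp}\phi$, and similarly for $g$. Therefore
\[
\mathcal I(\tau)=\int(f_\tau-f)(u-h_1)+\int(g_\tau-g)(v-h_2)+O(\tau^2),
\]
so $\mathcal I'(0)=\int\phi f(u-h_1)'+\int\phi g(v-h_2)'$. Now use $fu'=Qw_2(u^{q+1})'$ and $gv'=Pw_1(v^{p+1})'$, and integrate by parts.

For the last assertion, choose $\chi_j\in C_c^\infty(0,\infty)$ with $\chi_j\to\chi$ pointwise and $\chi_j'\to\chi'$ almost everywhere on $(0,\infty)$. We can keep the supports and $\|\chi_j\|_\infty+\|r\chi_j'\|_\infty$ bounded. Dominated convergence applies.
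\end{proof}

\section{Nonexistence on and above the critical hyperbola}\label{s3}

Both parts of Theorem \ref{nonexist} follow from one statement.

\begin{proposition}\label{main3}
Let $\theta>0$ and let $\mathcal K$ be a compact set of admissible parameters. There is $\sigma_0>0$ with the following property. If $\xi\in\mathcal K$, $0\le\sigma\le\sigma_0$ and $\kappa=N+m+\sigma$ satisfy
\begin{equation}\label{cond}
\gamma\le0,\qquad\kappa\ge2,\qquad\gamma+\kappa\eps\ge2\theta\sigma,
\end{equation}
then there is no radial solution.
\end{proposition}

Throughout this section we suppose that $(u,v)$ is a radial solution and that $\sigma<\min\{1,m+2s\}$. Note that $\kappa>N-2s$. Constants depend only on $N,s,\theta,\mathcal K$, unless a subscript says otherwise.

\subsection{The weighted integrals}

Define $\mathcal W=(1-z)L^{2-\kappa}R^{-2}$ and, for $T>1$,
\[
\mathcal D_T=\iint_{R<T}R^{-\kappa}\,d\pi,\qquad \mathcal O=\iint\mathcal W\,d\pi,\qquad \mathcal S_T=T^{-\kappa}\,\pi(L<T\le R).
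\]

\begin{lemma}\label{finite}
One has $\mathcal D_T<\infty$ and $0<\mathcal O<\infty$. There is a sequence $T_j\to\infty$ with $\mathcal S_{T_j}\to0$.
\end{lemma}

\begin{proof}
The functions $u,v$ are bounded near zero. By \eqref{radial} at the origin,
\begin{equation}\label{mass}
\int_0^\infty\max\{1,r\}^{2s-N}(f+g)\,dr<\infty .
\end{equation}
Also $(1-z)k\le CR^{2s-N}$ by Lemma \ref{kernel}.

On $\{R\le1\}$, both integrands are bounded by homogeneous functions of $(r,\rho)$ of degree $\max\{a,b\}+2s-\sigma-2>-2$. These are integrable in the ratio $L/R$, because $s>0$ and $\sigma<1$. Since $\pi(R<T)<\infty$, we get $\mathcal D_T<\infty$.

On $\{L\le1\le R\}$ we have $\mathcal Wk\le CL^{2-\kappa}R^{2s-N}$, and $L^{2-\kappa}(f+g)(L)\le C_{u,v}L^{1-\sigma}$. On $\{L\ge1\}$ we have $\mathcal Wk\le C(LR)^{2s-N}$. Hence $\mathcal O<\infty$ by \eqref{mass}.

Finally, Tonelli's theorem and \eqref{mass} give
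\[
\int_1^\infty\mathcal S_T\,\frac{dT}T\le C\iint_{R>1}\max\{1,L\}^{-\kappa}(1-z)\,d\pi<\infty ,
\]
which yields the sequence $T_j$.
\end{proof}

The basic inequality is pointwise.

\begin{lemma}\label{pointwise}
For $\chi(r)=r^{-\kappa}$ with $\kappa\ge2$,
\[
\Theta_\chi\ge\bigl[\kappa(1-2s)-(N-2s)\bigr]R^{-\kappa}+c\,\mathcal W .
\]
\end{lemma}

\begin{proof}
By \eqref{Theta}, $R^\kappa\Theta_\chi=-(N-2s)+2\ell(z)(z^{-\kappa/2}-1)$. Convexity gives $z^{1-\kappa/2}\ge1+(\kappa/2-1)(1-z)$, that is,
\[
\frac{2z}{1-z}(z^{-\kappa/2}-1)\ge\kappa .
\]
Moreover $\ell_1(z)(z^{-\kappa/2}-1)\ge cz^{1-\kappa/2}(1-z)=cR^\kappa\mathcal W$. Insert both bounds in \eqref{k3}.
\end{proof}

\subsection{The terms produced by the weights}

Put $\chi_\delta(r)=\max\{r,\delta\}^{-\kappa}$, $\sigma_a=\kappa-N-a$ and $\sigma_b=\kappa-N-b$. Thus $\sigma_a,\sigma_b\le\sigma$. Define
\[
\mathcal I_a=P\int_0^T(\rho^{N+a}\chi_\delta)'v^{p+1}\,d\rho,\qquad \mathcal I_b=Q\int_0^T(r^{N+b}\chi_\delta)'u^{q+1}\,dr .
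\]

\begin{lemma}\label{weights}
For every $T>1$,
\[
\liminf_{\delta\downarrow0}\mathcal I_a\ge-(P\sigma_a+\theta\sigma)\mathcal D_T-C\sigma(\mathcal O+\mathcal S_T).
\]
The same bound holds for $\mathcal I_b$, with $Q\sigma_b$ in place of $P\sigma_a$.
\end{lemma}

\begin{proof}
The derivative $(\rho^{N+a}\chi_\delta)'$ is positive on $(0,\delta)$ and equals $-\sigma_a\rho^{-\sigma_a-1}$ on $(\delta,T)$. If $\sigma_a\le0$, then
\[
\liminf_{\delta\downarrow0}\mathcal I_a\ge-P\sigma_a\iint_{\rho<T}\rho^{-\kappa}\,d\pi\ge-P\sigma_a\mathcal D_T .
\]

Suppose $\sigma_a>0$. Set
\[
v_0=v(0),\qquad d\nu=k(r,0)f(r)\,dr,\qquad Y(\rho)=\nu((\rho,\infty)).
\]
The total mass of $\nu$ is $v_0$. Since $k(r,\rho)\ge k(r,0)$ for $\rho<r$,
\begin{equation}\label{Y}
v(\rho)\ge Y(\rho)\ge v_0-C_{u,v}\rho^{b+2s}\quad\text{for small }\rho,
\end{equation}
and the first inequality holds for every $\rho$.

The integral of $(\rho^{N+a}\chi_\delta)'$ over $(0,T)$ is positive. Hence $\mathcal I_a$ decreases when $v^{p+1}$ is replaced by $v^{p+1}-v_0^{p+1}$. After this replacement, \eqref{Y} shows that $(0,\delta)$ contributes at least $-C_{u,v}\delta^{b+2s-\sigma_a}$, which tends to zero. On $(\delta,T)$ we use
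\[
P(t^{p+1}-1)\le\bigl[(P+\theta)t^p+(1+P/\theta)^p\bigr](t-1)_+\qquad(t\ge0).
\]
To check this, treat $t\le1+P/\theta$ and $t\ge1+P/\theta$ separately. With $t=v/v_0$ we obtain
\begin{equation}\label{two}
\liminf_{\delta\downarrow0}\mathcal I_a\ge-\sigma_a(P+\theta)A_1-C\sigma_aA_2,
\end{equation}
where
\[
A_1=\int_0^T\rho^{-\kappa}g\,(v-v_0)_+\,d\rho,\qquad A_2=v_0^p\int_0^\infty\rho^{-\sigma_a-1}(v-v_0)_+\,d\rho .
\]
In both integrals we use $(v-v_0)_+(\rho)\le\int(k(r,\rho)-k(r,0))_+f(r)\,dr$.

For $A_1$ we claim that
\[
\rho^{-\kappa}\Bigl(1-\frac{k(r,0)}{k(r,\rho)}\Bigr)_+\le R^{-\kappa}+C\mathcal W .
\]
This is clear if $\rho\ge r$. If $\rho<r$, the left side is at most $R^{-\kappa}z^{-\kappa/2}\min\{1,Cz\}$ by \eqref{k1}. The claim follows by considering $z\le1/2$ and $z\ge1/2$. Consequently
\begin{equation}\label{A1}
A_1\le\mathcal D_T+\mathcal S_T+C\mathcal O .
\end{equation}

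For $A_2$, observe that $(k(1,\rho)-k(1,0))_+$ is $O(\rho^2)$ at zero, integrable near one, and zero for large $\rho$. By homogeneity,
\[
A_2\le Cv_0^p\int r^{-\sigma_a}\,d\nu .
\]
The functions $r^{-\sigma_a}$ and $Y^p$ are both nonincreasing, and $\int Y^p\,d\nu=Pv_0^{p+1}$. Chebyshev's integral inequality therefore gives
\[
Pv_0^p\int r^{-\sigma_a}\,d\nu\le\int r^{-\sigma_a}Y^p\,d\nu .
\]
Now restrict the integral defining $\mathcal O$ to $r/4<\rho<r/2$. There $g(\rho)\ge\rho^{N-1+a}Y(r)^p$ and $\mathcal Wk\ge\frac34\rho^{2-\kappa}r^{-2}k(r,0)$. Hence $\mathcal O\ge c\int r^{-\sigma_a}Y^p\,d\nu$, and so $A_2\le C\mathcal O$. Insert this bound and \eqref{A1} in \eqref{two}. The proof for $\mathcal I_b$ is symmetric.
\end{proof}

\subsection{Removal of the cutoffs}

\begin{proof}[Proof of Proposition \ref{main3}]
Apply \eqref{identity} with $\chi=(\chi_\delta-T^{-\kappa})_+$. On $\{R\ge T\}$ we have $\Theta_\chi\ge0$, and on $\{R<T\}$ we have $\Theta_\chi=\Theta_{\chi_\delta}+(N-2s)T^{-\kappa}$. The two single integrals equal
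\[
\mathcal I_a-(N+a)PT^{-\kappa}\pi(\rho<T),\qquad\mathcal I_b-(N+b)QT^{-\kappa}\pi(r<T).
\]
The three terms containing $T^{-\kappa}$ add up to at least $-\gamma T^{-\kappa}\pi(R<T)-C\mathcal S_T$. Since $\gamma\le0$,
\[
0\ge\iint_{R<T}\Theta_{\chi_\delta}\,d\pi+\mathcal I_a+\mathcal I_b-C\mathcal S_T .
\]
Lemma \ref{pointwise} applies where $L>\delta$. Elsewhere $\Theta_{\chi_\delta}\ge-(N-2s)R^{-\kappa}$, because $\chi_\delta$ is nonincreasing. As $\mathcal D_T<\infty$, Fatou's lemma applies when $\delta\downarrow0$. We also use Lemma \ref{weights} and the identity
\[
\kappa(1-2s)-(N-2s)-P\sigma_a-Q\sigma_b=\gamma+\kappa\eps .
\]
The result is
\[
0\ge(\gamma+\kappa\eps-2\theta\sigma)\mathcal D_T+c\iint_{R<T}\mathcal W\,d\pi-C\sigma\mathcal O-C\mathcal S_T .
\]
The first term is nonnegative by \eqref{cond}. Letting $T=T_j\to\infty$ gives $0\ge(c-C\sigma)\mathcal O$. This is impossible if $\sigma_0<c/C$.
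\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
For (i), Proposition \ref{known}(ii) covers $\gamma>0$. If $\gamma\le0$, apply Proposition \ref{main3} with $\sigma=0$.

For (ii), let $\eps_0>0$ be the value of $\eps$ at $\xi_0$. Take $\theta=\eps_0/4$, a compact neighborhood $\mathcal K$ of $\xi_0$, and $\sigma=\sigma_0$. At $\xi_0$ we have
\[
\gamma=-(N+m)\eps_0<0,\qquad\kappa>2,\qquad\gamma+\kappa\eps=\sigma\eps_0>2\theta\sigma .
\]
These strict inequalities persist near $\xi_0$.
\end{proof}

\section{Existence across the second hyperbola}\label{s4}

Fix $\xi_0$ with $\eps=0$ and $\gamma<0$. We first prove a uniform bound on annuli at $\xi_0$. For nearby parameters, this bound creates a gap that a continuum of approximate solutions cannot cross.

Choose $\Lambda$ with $2\Lambda>N+1+\alpha+\beta+|a|+|b|$ for all $\xi$ near $\xi_0$, and put
\[
\omega(r)=(1+r^2)^{-\Lambda},\qquad\omega_t(r)=\bigl(t+(1-t)r^2\bigr)^{-\Lambda}\quad(0\le t\le1).
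\]
Each rescaled weight $\omega(Tr)/\omega(T)$ is one of the $\omega_t$.

\subsection{Uniform bounds and compactness}

Let $J\subset[1/4,4]$ be an open interval, and let $d_J$ be the distance to its endpoints. Denote by $\mathcal H(J)$ the set of smooth functions $h\ge0$ on $J$ satisfying $|h^{(j)}|\le C_jd_J^{-j}h$ for all $j\ge1$, with the constants of \eqref{k2}. This set contains the nonnegative constants and the potentials of nonnegative sources outside $J$. It is closed under sums and locally uniform limits. Its members satisfy a Harnack inequality on compact subintervals.

A \emph{local solution} on $J$ is a nonnegative continuous pair satisfying \eqref{local} with
\[
w_1=\omega_t\rho^{N-1+a},\qquad w_2=\omega_tr^{N-1+b},\qquad h_1,h_2\in\mathcal H(J),
\]
for some $t\in[0,1]$. Its components are either both zero or both positive. Its restriction to a subinterval is again a local solution.

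By \eqref{k1} and \eqref{k2}, the potential of a bounded source on $J$ has $C^{2s}$ seminorm at most a constant times the supremum of the source. Hence bounded families of local solutions are locally equicontinuous. Write
\[
e=u^{q+1}+v^{p+1}.
\]
In this subsection $\xi=\xi_0$, so that
\begin{equation}\label{onedim}
pP=Q+2s,\qquad qQ=P+2s .
\end{equation}

\begin{lemma}\label{small}
For each $\tau\in(0,1)$ there is $E_\tau>0$ such that every local solution with $\int_Je<E_\tau$ satisfies $d_Je\le\tau$ on $J$.
\end{lemma}

\begin{proof}
We use the weighted maximum argument of Schoen \cite{Sch}. After shrinking $J$ slightly, $d_Je$ attains its maximum at some $r_0$. Suppose this maximum exceeds $\tau$, and let $\lambda=\min\{d_J(r_0)/2,1/e(r_0)\}$. Put
\[
U(x)=\lambda^Qu(r_0+\lambda x),\qquad V(x)=\lambda^Pv(r_0+\lambda x).
\]
Then $U^{q+1}+V^{p+1}$ is at most $2$ on $(-1,1)$ and at least $\tau/2$ at zero. Regard $(u,v)$ as a local solution on $(r_0-\lambda,r_0+\lambda)$. By \eqref{onedim}, the rescaled potentials have bounded $C^{2s}$ seminorms. The rescaled functions $h_i$ are uniformly Lipschitz on $[-1/2,1/2]$, since $h_1\le u$ and $h_2\le v$. Thus
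\[
\int_Je\ge\int_{-1}^1(U^{q+1}+V^{p+1})\,dx\ge E_\tau
\]
for some $E_\tau>0$.
\end{proof}

\begin{lemma}\label{remove}
Suppose $u,v\ge0$ are continuous on $J\setminus\{r_0\}$ and satisfy the equations of a local solution there. If $\int_Je<\infty$, they extend to a local solution on $J$.
\end{lemma}

\begin{proof}
It suffices to show that $u,v$ are bounded near $r_0$. Use the coordinate $x=r-r_0$. Lemma \ref{small}, on the interval with endpoints $0$ and $2x$, gives $|x|e(x)\to0$ as $x\to0$. So for each $\tau>0$ there is a small interval $I=(-\delta,\delta)$ on which
\[
u\le\tau|x|^{-Q},\qquad v\le\tau|x|^{-P},
\]
\[
u\le C\int_I|x-y|^{2s-1}v^p\,dy+C_\delta,\qquad v\le C\int_I|x-y|^{2s-1}u^q\,dy+C_\delta .
\]
Here $C$ is independent of $\tau$ and $\delta$. We shall use
\begin{equation}\label{power}
\int_I|x-y|^{2s-1}|y|^{-\lambda}\,dy\le C_\lambda|x|^{-(\lambda-2s)_+}\qquad(0\le\lambda<1,\ \lambda\ne2s).
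\end{equation}

Fix $0<\eta<\min\{Q,P/q\}$. For $0<\zeta<1$ define the finite number
\[
Z=\sup_I\frac{|x|^Qu(x)}{|x|^\eta+\zeta}.
\]
By \eqref{onedim} and \eqref{power},
\[
v\le(CZ^q+C_\delta)|x|^{-P}(|x|^\eta+\zeta)^q .
\]
Write $v^p=v^{p-1/q}v^{1/q}$, and use $v\le\tau|x|^{-P}$ in the first factor. This gives
\[
v^p\le\tau^{p-1/q}(CZ+C_\delta)|x|^{-pP}(|x|^\eta+\zeta).
\]
Applying \eqref{power} again, we obtain $Z\le C\tau^{p-1/q}Z+C_\delta$. Since $pq>1$, a small $\tau$ bounds $Z$ independently of $\zeta$. Thus $u\le C|x|^{-Q+\eta}$.

By \eqref{power}, such a bound implies $v\le C|x|^{-(P-q\eta)_+}$ and then $u\le C|x|^{-(Q-pq\eta)_+}$. Here $\eta$ may be decreased slightly to avoid the case $\lambda=2s$. Finitely many repetitions show that $u$ and $v$ are bounded.
\end{proof}

\begin{proposition}\label{bound}
There is $M>0$ such that every local solution on $(1/2,2)$ with $\xi=\xi_0$ satisfies $e(1)\le M$.
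\end{proposition}

\begin{proof}
\emph{Step 1: masses.} For a local solution on a fixed interval $J$, we have $u\ge c\int_Jg$ and $v\ge c\int_Jf$. Hence $\int_Jf\ge c(\int_Jg)^q$ and $\int_Jg\ge c(\int_Jf)^p$. Since $pq>1$, both masses are uniformly bounded. The inequalities $h_1\le u$, $h_2\le v$ and the Harnack inequality then bound the $h_i$, with all derivatives, on compact subintervals.

\emph{Step 2: the force on a sphere.} For $\chi\in C_c^\infty(J)$ put
\[
\Psi=\Theta_\chi+Q\frac{(\phi w_2)'}{w_2}(r)+P\frac{(\phi w_1)'}{w_1}(\rho).
\]
By \eqref{k3} and \eqref{Theta},
\[
\Theta_\chi=-(N-2s)\chi(r)-(1-2s)r\chi'(r)+O(|r-\rho|^{1-2s}).
\]
The terms containing $\chi'$ cancel in $\Psi$, because $P+Q=1-2s$. Thus
\[
\Psi=-\chi(r)D(r)+O(|r-\rho|^{1-2s}),\qquad D=-\gamma-(P+Q)\frac{r\omega_t'}{\omega_t}\ge|\gamma|>0 .
\]
By \eqref{k1}, the kernel
\[
\mathcal R=\bigl(2\Psi+\chi(r)D(r)+\chi(\rho)D(\rho)\bigr)k
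\]
is bounded on $J\times J$, uniformly in $t$. Identity \eqref{identity} becomes
\begin{equation}\label{force}
\int\chi D\,(fu+gv)=\iint\mathcal R(r,\rho)f(r)g(\rho)\,dr\,d\rho+\int(f\mathcal A_1+g\mathcal A_2).
\end{equation}
Here $\mathcal A_i$ is a linear combination of $h_i$ and $h_i'$. Its coefficients are continuous in $(r,t)$ and supported in $\operatorname{supp}\chi$. By Step 1, $\int e$ is uniformly bounded on compact subintervals.

\emph{Step 3: the limit.} Suppose that $e_n(1)\to\infty$ along a sequence of local solutions. Restrict them to $J=(2/3,3/2)$, where $\int_Je_n\le C$. After passing to a subsequence, $t_n\to t$, the functions $h_{i,n}$ converge in $C^1_{\rm loc}(J)$, and $e_n\,dr$ converges weakly to a finite measure $\mathfrak m$.

Let $\Sigma$ be the finite set of points of $J$ with $\mathfrak m$-mass at least $E_{1/2}$. By Lemma \ref{small} and equicontinuity, a further subsequence of $(u_n,v_n)$ converges locally uniformly on $J\setminus\Sigma$ to a pair $(u,v)$. The sources are bounded in $L^{1+1/q}(J)$ and $L^{1+1/p}(J)$, respectively. Hence $f_n\to f$ and $g_n\to g$ in $L^1(J)$. The limit satisfies the equations off $\Sigma$ and has $\int_Je<\infty$. By Lemma \ref{remove}, it is a local solution on $J$.

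\emph{Step 4: no concentration.} Identity \eqref{force} holds for each $n$ and for the limit. Its right side converges, because the kernels are bounded and converge pointwise while the sources converge in $L^1$. Therefore
\[
\int\chi D_n(f_nu_n+g_nv_n)\longrightarrow\int\chi D(fu+gv).
\]
Take $0\le\chi\le1$ equal to one near a given point and with small support. The limit on the right is then arbitrarily small. Since $D_n\ge|\gamma|$, the measure $\mathfrak m$ has no atom at that point. Thus $\Sigma$ is empty and $e_n(1)$ is bounded, a contradiction.
\end{proof}

\subsection{Positive solutions with decaying weights}

For $\xi$ near $\xi_0$, consider bounded continuous radial pairs $u,v\ge0$ satisfying
\begin{equation}\label{approx}
\begin{cases}
u=\mu+I_{2s}(\omega|x|^av^p),\\
v=I_{2s}(\omega|x|^bu^q),
\end{cases}\qquad\mu\ge0 .
\end{equation}
The sources $f,g$ now include the factor $\omega$. Set
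\[
W_1(T)=T^\alpha\omega(T)^{\frac{p+1}{pq-1}},\qquad W_2(T)=T^\beta\omega(T)^{\frac{q+1}{pq-1}} .
\]
Both functions tend to zero at $0$ and at $\infty$, and
\begin{equation}\label{W}
W_2^p=T^{a+2s}\omega W_1,\qquad W_1^q=T^{b+2s}\omega W_2 .
\end{equation}
It follows that $\bigl(W_1(T)u(T\,\cdot),W_2(T)v(T\,\cdot)\bigr)$ is a local solution for the parameters $\xi$, for every $T>0$. Define
\[
\mathcal M(u,v)=\max_{T>0}\bigl[(W_1u)^{q+1}+(W_2v)^{p+1}\bigr](T).
\]

\begin{lemma}\label{gap}
For $\xi$ sufficiently close to $\xi_0$, no solution of \eqref{approx} has $\mathcal M(u,v)=M+1$.
\end{lemma}

\begin{proof}
Otherwise take such solutions with $\xi_n\to\xi_0$, and rescale each at a radius $T_n$ where the maximum is attained. The ratios $W_i(T_nr)/W_i(T_n)$ are bounded above and below for $1/4\le r\le4$. The rescaled pairs are therefore uniformly bounded there, and equicontinuous on $[1/2,2]$. A subsequence converges to a local solution on $(1/2,2)$ for $\xi_0$ with $e(1)=M+1$. This contradicts Proposition \ref{bound}.
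\end{proof}

From now on, fix $\xi$ with $\gamma<0$ for which Lemma \ref{gap} holds. Constants may depend on $\xi$.

\begin{proposition}\label{branch}
There are solutions $(\mu_n,u_n,v_n)$ of \eqref{approx} with $\mathcal M(u_n,v_n)\le M+1$ and $\|u_n\|_\infty\to\infty$.
\end{proposition}

\begin{proof}
We first show that only the zero pair solves \eqref{approx} with $\mu=0$. For a nonzero solution, the total mass $|\pi|$ is finite and positive. Take $\chi=\min\{1,(2-r/T)_+\}$ in \eqref{identity} and let $T\to\infty$. We obtain
\[
0=\gamma|\pi|+\int\frac{r\omega'}{\omega}(Qfu+Pgv)\,dr<0,
\]
which is impossible.

Let $X$ be the Banach space of continuous radial functions with a finite limit at infinity. For $d=a,b$, the map $x\mapsto|x-\cdot|^{2s-N}\omega|\cdot|^d$ is continuous into $L^1(\R^N)$ and tends to zero as $|x|\to\infty$. Hence
\[
\mathcal T(u)=I_{2s}\Bigl(\omega|x|^a\bigl[I_{2s}(\omega|x|^bu_+^q)\bigr]^p\Bigr)
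\]
is continuous and compact on $X$, with $\|\mathcal Tu\|_\infty\le C\|u\|_\infty^{pq}$. Solutions of $u=\mu+\mathcal T(u)$ with $\mu\ge0$ give solutions of \eqref{approx}.

For $\mu=0$ the only solution is $u=0$. It has Leray-Schauder index one, since $pq>1$. By the continuation theorem \cite{LS,Rab}, the connected component of $(0,0)$ in the solution set is unbounded in $[0,\infty)\times X$. As $\mu\le\|u\|_\infty$, the norm of $u$ is unbounded on it. The function $\mathcal M$ is continuous on this component and vanishes at $(0,0)$. By Lemma \ref{gap}, it stays below $M+1$.
\end{proof}

\begin{lemma}\label{outer}
Every solution of \eqref{approx} with $\mathcal M\le M+1$ satisfies
\[
\mu\le C,\qquad u(r)\le C\min\{r,1\}^{-\alpha},\qquad v(r)\le C\min\{r,1\}^{-\beta}.
\]
\end{lemma}

\begin{proof}
For $r\le1$ the bounds on $u,v$ follow from the definition of $\mathcal M$. Evaluating \eqref{approx} at $r=1$ gives
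\begin{equation}\label{mass2}
\mu+\int_0^\infty\max\{1,\rho\}^{2s-N}(f+g)\,d\rho\le C .
\end{equation}
Let $r\ge1$. By \eqref{mass2}, the sources outside $(r/2,2r)$ contribute at most $C$ to $u(r)$ and $v(r)$. For the remaining part use \eqref{k1} and
\[
\int|1-y|^{2s-1}\varphi(y)\,dy\le C\|\varphi\|_1^{2s}\|\varphi\|_\infty^{1-2s},
\]
with $\varphi(y)=r^{2s-N+1}g(ry)\mathbf 1_{(1/2,2)}(y)$. Since $\|\varphi\|_1\le C$ by \eqref{mass2},
\begin{equation}\label{near}
u(r)\le C+C\Bigl(r^{a+2s}\omega(r)\sup_{(r/2,2r)}v^p\Bigr)^{1-2s}.
\end{equation}
The analogous estimate holds for $v$.

For $r\ge1$ we have $W_i\asymp r^{-\lambda_i}$ with $\lambda_i>0$. The bound $v\le C/W_2$, together with \eqref{W} and \eqref{near}, gives $u\le Cr^{\lambda_1-\eta}$ with $\eta=2s\lambda_1$. Estimate \eqref{near} remains true with the exponent $1-2s$ replaced by one. By \eqref{W}, the bound $u\le Cr^{\lambda_1-\eta}$ therefore implies $v\le Cr^{(\lambda_2-q\eta)_+}$, and then $u\le Cr^{(\lambda_1-pq\eta)_+}$. After finitely many steps both functions are bounded on $[1,\infty)$.
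\end{proof}

\subsection{Passage to the whole space}

\begin{proof}[Proof of Theorem \ref{exist}]
Take the sequence of Proposition \ref{branch}, and put
\[
\lambda_n^{-1}=\sup\bigl(u_n^{1/\alpha}+v_n^{1/\beta}\bigr)\longrightarrow\infty .
\]
By Lemma \ref{outer}, for large $n$ the supremum is attained at a radius $r_n\le C\lambda_n$. The functions $U_n(x)=\lambda_n^\alpha u_n(\lambda_nx)$ and $V_n(x)=\lambda_n^\beta v_n(\lambda_nx)$ satisfy
\[
U_n=\lambda_n^\alpha\mu_n+I_{2s}\bigl(\omega(\lambda_n\cdot)|x|^aV_n^p\bigr),\qquad V_n=I_{2s}\bigl(\omega(\lambda_n\cdot)|x|^bU_n^q\bigr).
\]
Here $\lambda_n^\alpha\mu_n\to0$. Moreover $U_n^{1/\alpha}+V_n^{1/\beta}\le1$, with equality at a point of a fixed ball.

By Lemma \ref{outer} and the choice of $\Lambda$, the two sources are bounded by
\[
C\min\{|x|^a,|x|^{-\alpha-2s}\}\quad\text{and}\quad C\min\{|x|^b,|x|^{-\beta-2s}\}.
\]
If $G$ is either majorant, the map $x\mapsto|x-\cdot|^{2s-N}G$ is continuous into $L^1(\R^N)$, because $a,b>-2s$ and $\alpha,\beta>0$. Thus $(U_n,V_n)$ is locally equicontinuous. A subsequence converges locally uniformly to a nonzero radial pair $(U,V)$. Dominated convergence gives
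\[
U=I_{2s}(|x|^aV^p),\qquad V=I_{2s}(|x|^bU^q).
\]
Both components are positive because the kernel is positive. By Proposition \ref{known}(i), this pair is a solution of \eqref{system}.
\end{proof}

\section{The critical criterion and its consequences}\label{s5}

\begin{proof}[Proof of Theorem \ref{critical}]
If $\eps<0$, Proposition \ref{known}(iii) gives a radial solution. If $\eps\ge0$, then $\gamma_*=(N+m)\eps\ge0$, and Theorem \ref{nonexist}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Proposition \ref{known} covers $\gamma>0$, and also $\gamma\le0$ with $\eps<0$. Theorem \ref{exist} covers $\eps=0$ with $\gamma<0$. Theorem \ref{critical} covers $\gamma=\eps=0$.

(ii) If $m\ge a_*$, then $N+m\ge2$, and \eqref{gstar} gives $\gamma_*\ge0$ for all exponents. Conversely, suppose $m=a<a_*$, so that $(N+a)(1-2s)<N-2s$. Choose $P$ slightly larger than $1-2s$ and $Q$ small. Then $P+Q<1$, which means $pq>1$. Also $\gamma<0$ and $\eps<0$, so Proposition \ref{known}(iii) applies. The case $m=b$ is symmetric.

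(iii) At $(a_*,a_*,p_2,p_2)$ we have $\gamma_*=0$ and $\eps>0$. Theorem \ref{nonexist}(ii) gives the nonexistence statement. For $0<a<a_*$ we have $p_S(a)<p_1$. If $p=q\in[p_S(a),p_1]$, then $\gamma\le0$, $\eps\le0$ and $(\gamma,\eps)\ne(0,0)$. Part (i) gives a radial solution.
\end{proof}

\end{document}
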